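\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Stochastic tunneling in spatial Moran models:\\ A short proof in the neutral case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the exponential limit law of Durrett and Moseley for the time until some cell of a $d$-dimensional torus carries two neutral or almost neutral mutations. Dynkin's formula, applied to explicit test functions, replaces convergence to super-Brownian motion. In $d=2$ the published constant and one published hypothesis need correction, and we show that the corrected hypothesis is necessary.
\end{abstract}

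\section{Introduction}\label{sec1}

A tumor suppressor gene is lost in two steps, and the first has little effect on the cell. This leads to the following problem. A population of $N$ cells begins with every cell of type 0. Cells of type 0 become type 1 at rate $u_1>0$, and cells of type 1 become type 2 at rate $u_2>0$. Type 0 has fitness 1, and type 1 has fitness $\lambda$ close to 1. What is the law of the time $\tau_2$ at which the first type 2 appears? One speaks of tunneling when this happens before the 1's have taken over.

All parameters except the dimension depend on $N$. Limits are taken as $N\to\infty$ with $u_1,u_2\to0$. The notation $a\ll b$ means $a/b\to0$, and $a\sim b$ means $a/b\to1$. Without spatial structure the answer goes back to Nowak et al.\ \cite{N02}; see Durrett, Schmidt and Schweinsberg \cite{DSS} for a proof and extensions. We quote it only for comparison.

\begin{theorem}\label{mixed}
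In the homogeneously mixing Moran model with $\lambda=1$ and $u_2^{-1/2}\ll N\ll 1/u_1$, we have $P(Nu_1u_2^{1/2}\tau_2>t)\to e^{-t}$.
\end{theorem}

The spatial problem was studied by Komarova \cite{K06} in $d=1$ and by Durrett and Moseley \cite{DM} in all dimensions. As in \cite{DM}, we use the biased voter model of Williams and Bjerknes \cite{WB}. There is one cell at each site of $\Lambda=(\mathbb Z\bmod L)^d$, so $N=L^d$. Each cell reproduces at a rate given by its fitness, and the copy overwrites one of its $2d$ neighbors, chosen uniformly.

For $d\ge3$ let $\beta_d$ be the probability that two independent simple random walks on $\mathbb Z^d$, started at neighboring sites, never meet. This is also the probability that one walk never returns to its starting point. Define $h_d$, $g_d(u)=u/h_d(u)^2$ and $\gamma_d$ by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & h_d(u) & g_d(u) & \gamma_d\\ \hline
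d=1 & u^{1/3} & u^{1/3} & 3^{1/3}\Gamma(2/3)/\Gamma(1/3)\\
d=2 & u^{1/2}\log^{1/2}(1/u) & 1/\log(1/u) & (2\pi)^{-1/2}\\
d\ge3 & u^{1/2} & 1 & \beta_d^{-1/2}
\end{array}
\]

\begin{theorem}\label{main}
Suppose that $N\gg 1/h_d(u_2)$ and $|\lambda-1|\ll h_d(u_2)$. If
\begin{equation}\label{upper}
N\ll g_d(u_2)/u_1,
\end{equation}
then for every $t\ge0$
\begin{equation}\label{limit}
P\bigl(Nu_1\gamma_dh_d(u_2)\,\tau_2>t\bigr)\to e^{-t}.
\end{equation}
Conversely, if \eqref{limit} holds for every $t\ge0$, with $\gamma_d$ or with any other positive constant in its place, then \eqref{upper} holds.
\end{theorem}

For $d\ne2$ the first assertion is exactly Theorem 2 of \cite{DM}. For $d=2$ that theorem is printed with $g_2(u)=\log^{-1/2}(1/u)$ and $\gamma_2=\pi^{-1/2}$, and in that form it is false. The parameters
\[
\lambda=1,\qquad u_2=1/N,\qquad Nu_1=(\log N)^{-3/4}
\]
satisfy the printed hypotheses but violate the necessary condition \eqref{upper}. When \eqref{upper} does hold, Theorem \ref{main} shows that the constant is $(2\pi)^{-1/2}$. Both discrepancies appear to be slips of arithmetic. The requirement on time scales in Section 3 of \cite{DM} works out to our $g_2$, and the factor 2 in the time scale $2n\log n$ of their Lemma 1 is missing from the variance of the limit. By the converse, Theorem \ref{main} covers every choice of parameters in \cite{DM} for which a limit of the asserted form holds.

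The three conditions have the following informal meaning, as explained in \cite{DM}. Write $h=h_d(u_2)$.
\begin{itemize}
\item[(C1)] The family of 1's that produces the first type 2 has size of order $1/h$. This should be a small part of the torus.
\item[(C2)] Such a family needs time of order $h/u_2$ to produce a type 2. Condition \eqref{upper} makes this short compared with the wait $1/(Nu_1h)$ for the family to appear.
\item[(C3)] A bias much smaller than $h$ is not felt by a family of that size.
\end{itemize}

The argument of \cite{DM}, the only earlier one we know for $d\ge2$, rests on the super-Brownian limit theorems of Cox, Durrett and Perkins \cite{CDP} and Bramson, Cox and Le Gall \cite{BCL}. It goes on to estimate the contribution of small families, under a simplifying assumption on the size of their boundaries, and it treats $\lambda\ne1$ by a change of measure. We need none of these steps. We work on the torus with all families present and with the given $\lambda$, and we write down an approximate solution of the linear equation for the Laplace transform of $\tau_2$. Apart from basic facts about finite Markov chains and Laplace transforms, the inputs are the return probability of simple random walk and, in $d=1$, standard properties of the Airy function.

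Several ingredients are borrowed. The exponential and Airy profiles are those found in \cite{DM} for the limiting diffusions. Adding a small corrector to a test function is the method of Kurtz \cite{Ku} and of Papanicolaou, Stroock and Varadhan \cite{PSV}. Resolvent equations are used systematically to study metastable transitions by Landim, Marcondes and Seo \cite{LMS}. Lemma \ref{key} is a generator form of the classical two-particle duality of the voter model \cite{HL}. The closest work we know is that of Chen, Choi and Cox \cite{CCC}, who use this duality to replace the boundary by a function of the density in proving Wright--Fisher limits. Their Proposition 3.1 is the computation in Lemma \ref{key} with a constant kernel. What we add is the choice of corrector, which allows every error to be bounded configuration by configuration.

\section{The key identity}\label{sec2}

From now on
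\[
u=u_2,\qquad h=h_d(u),\qquad \theta=\gamma_dh,\qquad r=Nu_1\theta,\qquad \tau=\tau_2 .
\]
Then $\theta\to0$, and the hypotheses for \eqref{limit}, which are in force until Section \ref{sec5}, read
\begin{equation}\label{hyp}
1/N\ll\theta,\qquad r\theta\ll u,\qquad |\lambda-1|\ll\theta .
\end{equation}

Before time $\tau$, the state of the system is the set $A\subset\Lambda$ of type-1 cells. Let $b=b(A)$ be the number of edges between $A$ and its complement, divided by $2d$. Births add a site to $A$ at total rate $\lambda b$ and remove one at total rate $b$. Write $\cL$ for the generator of these moves, and $\cL_1$ for the same generator with $\lambda=1$. Mutation to type 1 has generator
\[
\cM F(A)=u_1\sum_{x\notin A}\bigl[F(A\cup\{x\})-F(A)\bigr].
\]

The difficulty is that $|A|$ fluctuates at a rate set by the boundary $b$, while type 2 appears at a rate set by the volume $|A|$. The next lemma converts one into the other. Let $\Delta f(x)=\frac1{2d}\sum_{y\sim x}[f(y)-f(x)]$, where the sum is over the neighbors of $x$. Let $p_t(x)$ be the transition probability from 0 to $x$ of the random walk on $\Lambda$ with generator $\Delta$. For $T>0$ put
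\[
G(x)=\int_0^Tp_t(x)\,dt,\qquad
Q(A)=\frac12\sum_{x,y\in A}G(x-y),\qquad
R(A)=\sum_{x,y\in A}p_T(x-y).
\]

\begin{lemma}\label{key}
Adding a site to $A$ increases $Q$ by an amount in $[0,T]$, and
\begin{equation}\label{ident}
\cL_1Q=G(0)\,b-|A|+R .
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ be the indicator function of $A$. Since $G$ is even, changing $a(x)$ by $\epsilon$ changes $Q$ by
\[
\epsilon\sum_{z\in A}G(x-z)+\tfrac12\epsilon^2G(0).
\]
The first claim follows because $G\ge0$ and $\sum_xG(x)=T$.

Under $\cL_1$, each site $x$ copies each neighbor $y$ at rate $1/(2d)$, and then $\epsilon=a(y)-a(x)$. The moves with $\epsilon^2=1$ have total rate $2b$. Using the symmetry of $\Delta$,
\[
\cL_1Q=\sum_x\Delta a(x)\sum_{z\in A}G(x-z)+G(0)b
=\sum_{x,z\in A}\Delta G(x-z)+G(0)b .
\]
Finally, $\Delta G=p_T-p_0$, and $p_0$ is the indicator of the origin.
\end{proof}

We want $T$ large enough that $R$ is negligible, and small enough that the jumps of $uQ$ are much less than $\theta$. In $d\ge2$ there is room for both.

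\begin{lemma}\label{walk}
Let $d\ge2$ and $T=u^{-2/(d+2)}$. Then
\[
uT\ll\theta,\qquad \max_xp_T(x)\ll\theta,\qquad uG(0)\sim\theta^2 .
\]
\end{lemma}

\begin{proof}
We have $uT=T^{-d/2}=u^{d/(d+2)}\ll\theta$, which is the first claim.

Let $q_t$ be the probability that the rate-one simple random walk on $\mathbb Z^d$ is at its starting point at time $t$, and let $I=\int_0^Tq_t\,dt$. The local central limit theorem \cite[Chapter 2]{LL} gives $q_t\sim(d/(2\pi t))^{d/2}$ as $t\to\infty$. So in $d=2$ we have $I\sim\pi^{-1}\log T=(2\pi)^{-1}\log(1/u)$. In $d\ge3$ the number of visits to the starting point is geometric with mean $1/\beta_d$, so $I\to1/\beta_d$. In both cases $I\sim\theta^2/u$.

To pass to the torus, let $\psi_t(z)=\exp\{-(t/d)(1-\cos2\pi z)\}$. By Fourier inversion, $p_t(x)\le p_t(0)$ and
\[
p_t(0)^{1/d}=\frac1L\sum_{j=0}^{L-1}\psi_t(j/L),\qquad
q_t^{1/d}=\int_0^1\psi_t(z)\,dz .
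\]
The total variation of $\psi_t$ on $[0,1]$ is at most 2, so the Riemann sum is within $2/L$ of the integral. Hence $p_T(0)=O(T^{-d/2}+1/N)\ll\theta$. Also, by the triangle inequality for the $d$-norm on $[0,T]$,
\[
|G(0)^{1/d}-I^{1/d}|\le2(T/N)^{1/d}.
\]
Since $T\ll\theta/u$ and $1/N\ll\theta$, we have $T/N\ll I$, and so $G(0)\sim I$.
\end{proof}

\section{Proof, part I: Reduction, and the case $d\ge2$}\label{sec3}

The reduction is valid in every dimension. Let $\xi_t$ be the chain with generator $\cL+\cM$ started from $\varnothing$. We may realize $\tau$ as the lifetime of this chain when it is killed at rate $u|\xi_t|$. Fix $\alpha>0$. For functions $f$ and $F$ of the set $A$, define
\[
\av f=E\int_0^\tau e^{-\alpha rt}f(\xi_t)\,dt,\qquad
\cK F=(\alpha r+u|A|)F-\cL F-\cM F .
\]
The state space is finite, and the derivative of $e^{-\alpha rt}E(F(\xi_t);\tau>t)$ is $-e^{-\alpha rt}E(\cK F(\xi_t);\tau>t)$. Integrating gives Dynkin's formula,
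\begin{equation}\label{dynkin}
\av{\cK F}=F(\varnothing).
\end{equation}
Now $Ee^{-\alpha r\tau}=1-\alpha\av r$, and the mean-one exponential law has Laplace transform $1/(1+\alpha)$. By the continuity theorem, \eqref{limit} will follow if we show that for every $\alpha>0$
\begin{equation}\label{goal}
(1+\alpha)\av r\to1 .
\end{equation}

We measure errors against the weight
\[
w(A)=r+u|A|+\theta^2b(A)e^{-\theta|A|}.
\]
All $o(\cdot)$ and $O(\cdot)$ terms below are uniform in $A$. In particular, $o(w)$ denotes a function whose absolute value is at most $\epsilon_Nw(A)$ for all $A$, where $\epsilon_N\to0$.

\begin{lemma}\label{weight}
$\av w=O(1)$.
\end{lemma}

\begin{proof}
Taking $F=1$ in \eqref{dynkin} gives $\av{\alpha r+u|A|}=1$, which bounds the first two terms. For the third, take $F=e^{-\theta|A|}$. Since $|\lambda-1|\ll\theta$,
\begin{equation}\label{expo}
\cL F=(1-e^{-\theta})(e^\theta-\lambda)\,bF=(1+o(1))\,\theta^2bF .
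\end{equation}
Also $F\le1$ and $-\cM F\le r$. So \eqref{dynkin} gives $1\le1-\av{\cL F}+\av r$, and therefore $\av{\cL F}\le1/\alpha$.
\end{proof}

By \eqref{dynkin} and Lemma \ref{weight}, to prove \eqref{goal} it is enough to find $F$ with $F(\varnothing)=1$ and
\begin{equation}\label{test}
\cK F=(1+\alpha)r+o(w).
\end{equation}
It is equally good to find two such functions, one satisfying \eqref{test} with $\le$ and the other with $\ge$.

\begin{proof}[Proof of \eqref{limit} for $d\ge2$]
With $T$ as in Lemma \ref{walk}, take
\[
F=e^{-H},\qquad H(A)=\theta|A|+uQ(A).
\]
Then $F(\varnothing)=1$ and $F\le e^{-\theta|A|}$. By Lemma \ref{key} and $uT\ll\theta$, adding any site to any set increases $H$ by $(1+o(1))\theta$.

For large $N$, both $1-F$ and $|A|/N$ lie in $[0,2\theta|A|]$. Moreover $r\theta|A|=o(u|A|)$ by \eqref{hyp}. Therefore
\begin{equation}\label{easy}
\alpha rF=\alpha r+o(w),\qquad
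-\cM F=(1+o(1))\,r\,(1-|A|/N)F=r+o(w).
\end{equation}

Next we compute $\cL F$. Replacing $\cL$ by $\cL_1$ costs $O(|\lambda-1|\theta)\,bF=o(\theta^2)\,bF$. Under $\cL_1$ the total jump rate is $2b$, so the expansion $e^{-z}-1=-z+z^2/2+O(|z|^3)$ gives
\[
\cL F=\bigl[-\cL_1H+(1+o(1))\theta^2b\bigr]F .
\]
Since $\cL_1|A|=0$, the identity \eqref{ident} turns this into
\[
\cL F-u|A|F=\bigl[(1+o(1))\theta^2-uG(0)\bigr]bF-uRF .
\]
The first term on the right is $o(w)$, because $uG(0)\sim\theta^2$. So is the second, because $|A|e^{-\theta|A|}\le1/\theta$ and hence
\[
0\le uRF\le u|A|^2e^{-\theta|A|}\max_xp_T(x)\le u|A|\,\frac{\max_xp_T(x)}{\theta}=o(u|A|).
\]
Thus $\cL F-u|A|F=o(w)$. Together with \eqref{easy}, this is \eqref{test}.
\end{proof}

\section{Proof, part II: The case $d=1$}\label{sec4}

On the circle, $b(A)$ is the number of maximal intervals in $A$, unless $A=\Lambda$. No corrector is needed. Since there may be several intervals, we use the total size of $A$ for one inequality in \eqref{test}, and its longest interval for the other.

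Let $\phi=\mathrm{Ai}/\mathrm{Ai}(0)$, where $\mathrm{Ai}$ is the Airy function. We use the following standard facts \cite[Section 10.4]{AS}. On $[0,\infty)$, $\phi$ is positive and decreasing, $\phi''(x)=x\phi(x)$, $\phi'(0)=-\gamma_1$, and $\phi$ and $\phi'$ decay faster than any exponential. It follows that $\phi$ is convex and that $\phi'''=\phi+x\phi'$ has the same decay.

Put $f(k)=\phi(hk)$. Then
\begin{equation}\label{incr}
0\le f(k)-f(k+1)\le\theta,\qquad 1-f(1)\sim\theta .
\end{equation}
Since $h^3=u$, Taylor's theorem gives, uniformly in $k\ge1$,
\begin{align}
Df(k)&:=\lambda[f(k+1)-f(k)]+[f(k-1)-f(k)]\notag\\
&=h^2\phi''(hk)+O\bigl(h^3+|\lambda-1|h\bigr)e^{-\theta k}
=ukf(k)+o(\theta^2)e^{-\theta k}.\label{taylor}
\end{align}

\medskip\noindent\emph{The inequality $\le$ in \eqref{test}.}
Take $F(A)=f(|A|)$. If $A\ne\varnothing,\Lambda$, then $b\ge1$, and \eqref{taylor} gives
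\[
\cL F=b\,Df(|A|)\ge u|A|F+o(w).
\]
If $A$ is $\varnothing$ or $\Lambda$, then $\cL F=0$ and $u|A|F=o(w)$, because $f(N)=\phi(hN)\to0$. So $u|A|F-\cL F\le o(w)$ for all $A$. Also $F\le1$, and $-\cM F\le r$ by \eqref{incr}. Hence $\cK F\le(1+\alpha)r+o(w)$.

\medskip\noindent\emph{The inequality $\ge$ in \eqref{test}.}
Take $F(A)=f(\ell)$, where $\ell=\ell(A)$ is the number of sites in a longest interval of $A$, with $\ell(\varnothing)=0$ and $\ell(\Lambda)=N$. By \eqref{incr},
\[
\cK F(\varnothing)=\alpha r+Nu_1(1-f(1))=(1+\alpha)r+o(r).
\]

Now let $A\ne\varnothing$. Then $w(A)\ge c\theta^2$ for a constant $c>0$ and all large $N$. Indeed, if $\theta|A|\le1$, then $A\ne\Lambda$ and the last term of $w$ is at least $\theta^2/e$. Otherwise $u|A|\ge u/\theta=\theta^2/\gamma_1^3$. Since also $r\ll u/\theta=O(\theta^2)$, it suffices to show that $\cK F\ge-o(\theta^2)$. Mutations cannot decrease $\ell$, so $\cM F\le0$, and it remains to check that
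\begin{equation}\label{longest}
\cL F\le u|A|F+o(\theta^2).
\end{equation}

This is clear for $A=\Lambda$. Otherwise fix a longest interval $J$ of $A$. Across its two boundary edges, type 1 gives birth at total rate $\lambda$, which leaves an interval of at least $\ell+1$ sites. Across the same edges, type 0 gives birth at total rate 1, which leaves an interval of at least $\ell-1$ sites. Every other birth leaves $J$ occupied by 1's. As $f$ is decreasing, $\cL F\le Df(\ell)$. Now \eqref{longest} follows from \eqref{taylor} and $\ell\le|A|$.

Both test functions equal 1 at $\varnothing$, so \eqref{limit} is proved in every dimension. \qed

\section{Proof, part III: The converse}\label{sec5}

This section serves only to show that \eqref{upper} cannot be weakened, so we no longer assume $r\theta\ll u$. Choose $\delta>0$ with $|\lambda-1|\le\delta\ll\theta$, and let $V(A)=1-e^{-\delta|A|}$. Since $e^\delta\ge\lambda$, the first equality in \eqref{expo}, with $\delta$ in place of $\theta$, shows that $\cL V\le0$. Also $\cM V\le Nu_1\delta$.

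Let $\sigma$ be the first time at which the unkilled chain has $\delta|\xi_t|\ge1$. Optional stopping gives $EV(\xi_{s\wedge\sigma})\le Nu_1\delta s$. Since $V(A)\ge\frac12\min(\delta|A|,1)$,
\[
P(\sigma\le s)\le2Nu_1\delta s,\qquad E(|\xi_s|;\sigma>s)\le2Nu_1s .
\]
Consequently
\[
P(r\tau\le t)\le P(\sigma\le t/r)+u\int_0^{t/r}E(|\xi_s|;\sigma>s)\,ds
\le\frac{2\delta}{\theta}\,t+\frac{u}{r\theta}\,t^2 .
\]
If \eqref{upper} fails, then $u/(r\theta)$ is bounded by a constant $C$ along a subsequence, and along it $\limsup P(r\tau\le t)\le Ct^2$. For any $c>0$ this is less than $1-e^{-ct}$ when $t>0$ is small. So \eqref{limit} fails, whatever positive constant is put in place of $\gamma_d$. \qed

\end{document}
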